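\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{subsection}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bbm}{\mathbf{m}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Linear relations on Drinfeld modules by Horner's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G09, 11R58}

\begin{abstract}
Let $E$ be a Drinfeld module over a global function field $L$, and let
$P_1,\dots,P_\ell\in E(L)$. Y.-T.~Chen described the relations among these
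points by an explicit linear system over $\Fq[t]$ and deduced that they are
generated in degree less than $d+\ell$, where $d$ is the dimension of a certain
Riemann--Roch space. We give a short proof of both results from one
observation: when a relation is evaluated by Horner's rule, every intermediate
value lies in that space. The proof needs neither $t$-motives nor Siegel's
lemma, and it gives a basis of degree at most $d$. This bound is sharp.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $P_1,\dots,P_\ell$ be rational points of an elliptic curve over a number
field. The integer vectors $(a_1,\dots,a_\ell)$ with
$a_1P_1+\cdots+a_\ell P_\ell=0$ form a group. How far must one search to find
generators for it? Masser \cite[Thm.~E]{Mas88} used the geometry of numbers to
give a bound in terms of $\ell$, the heights of the points, the least height of
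a non-torsion rational point, and the order of the torsion subgroup.

For Drinfeld modules, Denis \cite[Appendix~2]{Den92} obtained a bound of this
kind from canonical heights. Chen \cite{Che23} later found a different bound,
expressed through the dimension of a Riemann--Roch space. Our purpose is to
give a simpler proof of Chen's theorem.

\subsection{The main result}
Let $k=\Fq(\theta)$ and let $L/k$ be a finite extension. We fix a Drinfeld
$\Fq[t]$-module $E=(\mathbb{G}_{a/L},\phi)$ of rank $r\geq1$. Thus $E(L)$ is the
$\Fq$-vector space $L$, on which $a\in\Fq[t]$ acts by $\phi_a=a(\phi_t)$, where
\[
  \phi_t(x)=\theta x+\kappa_1x^q+\cdots+\kappa_rx^{q^r},
  \qquad \kappa_j\in L,\quad \kappa_r\neq0.
\]
We also fix points $P_1,\dots,P_\ell\in E(L)$, not all zero. Their module of
relations is
\[
  G:=\Big\{(a_1,\dots,a_\ell)\in\Fq[t]^\ell\ \Big|\
  \sum_{i=1}^\ell\phi_{a_i}(P_i)=0\Big\}.
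\]
As in \cite{Che23}, put
\[
  D:=\big(-\dv(P_1,\dots,P_\ell)\big)\vee D_E,
  \qquad d:=\dim_{\Fq}\cL(D).
\]
The divisor $D_E$ depends only on $E$. Its definition and the remaining
notation are recalled in Section~2. The first result replaces the action
through $\phi$ by ordinary multiplication of polynomials.

\begin{theorem}[{cf.~\cite[Thm.~1.2.4]{Che23}}]\label{Thm:System}
There is an explicit matrix $B$ over $\Fq[t]$, with $d+\ell$ columns and
$\deg_t(B)\leq1$, such that
\begin{align*}
  \pi:\{\mathbf{x}\in\Fq[t]^{d+\ell}\mid B\mathbf{x}^{\tr}=0\}&\to G\\
  (g_1,\dots,g_d,a_1,\dots,a_\ell)&\mapsto(a_1,\dots,a_\ell)
\end{align*}
is a well-defined isomorphism of $\Fq[t]$-modules.
\end{theorem}

The second result is the analogue of Masser's theorem.

\begin{theorem}[{cf.~\cite[Thm.~1.2.5]{Che23}}]\label{Thm:Main}
The following assertions hold.
\begin{enumerate}
  \item $G$ has an $\Fq[t]$-basis $\bbm_1,\dots,\bbm_\nu$ with
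  $\deg_t(\bbm_i)\leq d$ for all $i$. In particular, $\deg_t(\bbm_i)<d+\ell$.
  \item $\deg(D)\geq[L:k]\cdot h(P_1,\dots,P_\ell)$, with equality if
  $-(\dv(P_1,\dots,P_\ell)+D_E)$ is effective.
  \item Let $u:E\to u(E)$ be an $L$-isomorphism, and let $u(D)$ be the divisor
  attached in the same way to $u(E)$ and $u(P_1),\dots,u(P_\ell)$. Then
  $\deg(u(D))=\deg(D)$.
\end{enumerate}
\end{theorem}

Chen's bound is $\deg_t(\bbm_i)\leq d+\ell-1$, and \cite[Rem.~3.2.9]{Che23} asks
whether it can be reached. By (1), generators of that degree are never needed
when $\ell\geq2$. For $\ell=1$, Example~\ref{Ex:Sharp} reaches it for every $q$
and every $d\geq2$.

\subsection{Strategy and organization}
The proof in \cite{Che23} has four steps. Anderson's dual $t$-motives turn a
relation into a polynomial solution of a Frobenius difference equation. An
estimate for the valuations of such solutions yields the matrix $B$. Thunder's
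version of Siegel's lemma \cite{Thu95} gives small independent vectors in the
kernel of $B$. Finally, a lattice lemma modeled on \cite{Cas59} passes from
independent relations to a basis. Chen and Harada \cite{CH23} adapted the method
to tensor powers of the Carlitz module. More recently, Chen, Huang and Namoijam
\cite{CHN26} removed the motives from the first step by studying the cokernel of
$\phi_t-t$, and they constructed a linear system for an arbitrary $t$-module.

We work with the relation itself. The space $\cL(D)$ is closed under taking
preimages by $\phi_t$ in $L$. Hence, if we divide a relation by $t^j$ and
discard the remainder, the resulting vector still evaluates to an element of
$\cL(D)$. Any $d+1$ of these values are linearly dependent over $\Fq$. This
produces a relation of degree at most $d$ with the same leading coefficient,
and the degree bound follows by cancelling leading terms. No difference
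equation, linear system, Siegel's lemma or lattice lemma is involved. The same
values, read as the coefficients of a polynomial, prove
Theorem~\ref{Thm:System}.

The ingredients have earlier sources. The divisor $D$, the linear system, and
the verification of Theorem~\ref{Thm:Main}(3) are Chen's. The inequality in
Lemma~\ref{Lem:Preimage} is the one he applies to solutions of the difference
equation, and it is familiar from the theory of local heights
\cite{Poo95,Ghi07}. The link between relations and the image of $\phi_t-t$ is a
form of the factor theorem, and it appears in \cite[Lem.~3.1.1]{Che23} and
\cite[\S3.1]{CHN26}. Bases with independent leading coefficients, and the use of
truncated polynomial vectors as states of a linear system, are standard in
Forney's theory of minimal bases (see \cite{For75} and the exposition in
\cite{Hol17}). Our contribution is to see that $\cL(D)$ contains these states,
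so that its dimension bounds the degrees directly.

Section~2 fixes the notation, and Section~3 contains the complete proofs of both
theorems. In Section~4 we reprove Chen's criterion for linear independence and
show that the degree bound is sharp.

\section{Preliminaries}

\subsection{Table of symbols}
\begin{itemize}
  \setlength{\leftskip}{1cm}
  \item[$M_L$] := the set of places of $L$.
  \item[$\ord_v$] := the normalized valuation at $v\in M_L$, with
  $\ord_v(0)=+\infty$.
  \item[$\tau$] := the map $x\mapsto x^q$.
  \item[$\deg_t$] := the largest degree of an entry of a vector or matrix over
  $\Fq[t]$.
  \item[$\lc(\ba)$] := the coefficient of $t^{\deg_t(\ba)}$ in a non-zero
  $\ba\in\Fq[t]^\ell$, a vector in $\Fq^\ell$.
  \item[$\ev(\ba)$] := $\sum_i\phi_{a_i}(P_i)$ for $\ba=(a_1,\dots,a_\ell)$.
\end{itemize}
The map $\ev:\Fq[t]^\ell\to E(L)$ is $\Fq[t]$-linear, and its kernel is $G$.

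\subsection{Divisors and heights}
We write $D_1\vee D_2$ for the coefficientwise maximum of two divisors of $L$.
For a divisor $\sum_v n_v\cdot v$, the Riemann--Roch space is
\[
  \cL\Big(\sum_v n_v\cdot v\Big)
  :=\{x\in L\mid\ord_v(x)\geq-n_v\text{ for all }v\in M_L\}.
\]
Section~3 uses two standard facts: these spaces have finite dimension over
$\Fq$, and principal divisors have degree zero \cite[\S1.4]{Sti09}. The divisor
and the height of our points are
\begin{align*}
  \dv(P_1,\dots,P_\ell)&:=\sum_{v\in M_L}\min_i\{\ord_v(P_i)\}\cdot v,\\
  h(P_1,\dots,P_\ell)&:=-\deg(\dv(P_1,\dots,P_\ell))/[L:k].
\end{align*}
Set $w_{j,v}:=\ord_v(\kappa_j)$ for $1\leq j\leq r$, and
$w_{0,v}:=\min\{0,\ord_v(\theta)\}$. The latter is written $\ord_v(t-\theta)$ in
\cite{Che23}. Chen's divisor is
\begin{equation}\label{Eq:DE}
  D_E:=\sum_{v\in M_L}\lceil\mathcal{S}_{E,v}\rceil\cdot v,
  \qquad
  \mathcal{S}_{E,v}:=\max_{0\leq j<r}\frac{w_{r,v}-w_{j,v}}{q^r-q^j}.
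\end{equation}
Here $\mathcal{S}_{E,v}=0$ for all but finitely many $v$. By the definition of
$D$, we have $D\geq D_E$ and $P_1,\dots,P_\ell\in\cL(D)$.

\section{The main theorem}

\subsection{Horner's rule}
We begin with the one valuation estimate that the proof requires.

\begin{lemma}\label{Lem:Preimage}
If $x\in L$ and $\phi_t(x)\in\cL(D)$, then $x\in\cL(D)$.
\end{lemma}

\begin{proof}
Write $D=\sum_vn_v\cdot v$ and suppose that $\ord_v(x)<-n_v$ for some $v$. Then
$\ord_v(x)<-\mathcal{S}_{E,v}$, which by \eqref{Eq:DE} means that
\[
  w_{r,v}+q^r\ord_v(x)<w_{j,v}+q^j\ord_v(x)\qquad(0\leq j<r).
\]
So $\kappa_rx^{q^r}$ has smaller valuation than every other term of
$\phi_t(x)$. Since $w_{0,v}\leq0$, it also has smaller valuation than $x$. Hence
$\ord_v(\phi_t(x))<\ord_v(x)<-n_v$, and $\phi_t(x)\notin\cL(D)$.
\end{proof}

Let $\ba=\bc_0+\bc_1t+\bc_2t^2+\cdots\in\Fq[t]^\ell$, with $\bc_j\in\Fq^\ell$.
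For $j\geq0$ we define its truncations and their values by
\[
  \ba^{[j]}:=\bc_j+\bc_{j+1}t+\bc_{j+2}t^2+\cdots,
  \qquad x_j:=\ev(\ba^{[j]}).
\]
Applying $\ev$ to $\ba^{[j]}=t\,\ba^{[j+1]}+\bc_j$ gives Horner's rule
\begin{equation}\label{Eq:Horner}
  x_j=\phi_t(x_{j+1})+\ev(\bc_j).
\end{equation}

\begin{lemma}\label{Lem:Key}
Let $\ba\in G$ be non-zero.
\begin{enumerate}
  \item We have $x_j\in\cL(D)$ for all $j\geq0$.
  \item Some non-zero $\mathbf{b}\in G$ satisfies $\lc(\mathbf{b})=\lc(\ba)$ and
  $\deg_t(\mathbf{b})\leq d$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $x_0=0$. Each $\ev(\bc_j)$ is an $\Fq$-linear combination of the $P_i$,
so it lies in $\cL(D)$. Thus (1) follows by induction from \eqref{Eq:Horner} and
Lemma~\ref{Lem:Preimage}.

For (2), we may assume that $n:=\deg_t(\ba)>d$. The vectors
$\ba^{[n]},\ba^{[n-1]},\dots,\ba^{[n-d]}$ have degrees $0,1,\dots,d$, and each
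has leading coefficient $\lc(\ba)$. Their $d+1$ values lie in the
$d$-dimensional space $\cL(D)$, so some non-trivial $\Fq$-linear combination
$\mathbf{b}$ of these vectors lies in $G$. As their degrees are distinct,
$\mathbf{b}\neq0$ and $\lc(\mathbf{b})\in\Fq^\times\lc(\ba)$. Rescaling
$\mathbf{b}$ finishes the proof.
\end{proof}

\subsection{Linear relations among the points}
Each theorem follows from one part of Lemma~\ref{Lem:Key}, and neither proof
depends on the other.

\begin{proof}[Proof of Theorem~\ref{Thm:System}]
Choose $\Fq$-bases $\beta_1,\dots,\beta_d$ of $\cL(D)$ and
$\gamma_1,\dots,\gamma_m$ of $W:=\cL(D)+\phi_t(\cL(D))$. The $\gamma_i$ are also
a basis of $W[t]\subset L[t]$ over $\Fq[t]$, which here acts by ordinary
multiplication. Let the columns of $B$ be the coordinate vectors of
\[
  t\beta_1-\phi_t(\beta_1),\ \dots,\ t\beta_d-\phi_t(\beta_d),\
  P_1,\ \dots,\ P_\ell.
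\]
Then $\deg_t(B)\leq1$. Identify $(g_1,\dots,g_d)\in\Fq[t]^d$ with
$g=\sum_sg_s\beta_s\in\cL(D)[t]$, and let $\phi_t$ act on $L[t]$
coefficientwise. The system $B(g_1,\dots,g_d,a_1,\dots,a_\ell)^{\tr}=0$ then reads
\begin{equation}\label{Eq:System}
  \phi_t(g)-tg=a_1P_1+\cdots+a_\ell P_\ell\qquad\text{in }L[t].
\end{equation}

The $\Fq$-linear map $L[t]\to L$ given by $yt^j\mapsto\phi_{t^j}(y)$ for
$y\in L$ sends the left side to $0$ and the right side to $\ev(\ba)$. So $\pi$
takes values in $G$. Conversely, let $\ba\in G$ be non-zero and put
$g:=-\sum_{j\geq0}x_{j+1}t^j$. This lies in $\cL(D)[t]$ by
Lemma~\ref{Lem:Key}(1). Using $x_0=0$ and \eqref{Eq:Horner}, we get
\[
  \phi_t(g)-tg=\sum_{j\geq0}\big(x_j-\phi_t(x_{j+1})\big)t^j
  =\sum_{j\geq0}\ev(\bc_j)t^j=\sum_{i=1}^\ell a_iP_i.
\]
So $\pi$ is surjective. It is injective because, for $g\neq0$, the left side of
\eqref{Eq:System} has degree $\deg_t(g)+1$ and is therefore non-zero.
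\end{proof}

\begin{remark}
The restatement in \cite[Thm.~3.2.3]{Che23} asks for $\pi$ to be surjective and
for $B$ to have independent rows with $0<\rank(B)<d+\ell$. If $G\neq0$, delete
redundant rows from our matrix. Its rank is $d+\ell-\rank(G)$, which lies in the
required range since $d\geq1$. If $G=0$, the matrix $(0\mid I_\ell)$ meets these
requirements.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
(1) Choose $\bbm_1,\bbm_2,\dots$ in turn, taking $\bbm_i$ of least degree among
the non-zero elements of $G$ whose leading coefficient is outside the $\Fq$-span
of $\lc(\bbm_1),\dots,\lc(\bbm_{i-1})$. After $\nu\leq\ell$ steps no candidate
remains. Lemma~\ref{Lem:Key}(2) gives $\deg_t(\bbm_i)\leq d$. The $\bbm_i$ are
independent over $\Fq[t]$ because their leading coefficients are independent
over $\Fq$.

Given a non-zero $\ba\in G$, write $\lc(\ba)=\sum_{i\leq s}\lambda_i\lc(\bbm_i)$
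with $\lambda_i\in\Fq$ and $\lambda_s\neq0$. Then $\ba$ was a candidate at each
of the first $s$ steps, so $e_i:=\deg_t(\ba)-\deg_t(\bbm_i)\geq0$ for $i\leq s$.
The relation $\ba-\sum_{i\leq s}\lambda_it^{e_i}\bbm_i$ is zero or has smaller
degree than $\ba$. By induction on the degree, the $\bbm_i$ generate $G$.

(2) We have $D\geq-\dv(P_1,\dots,P_\ell)$, with equality if
$D_E\leq-\dv(P_1,\dots,P_\ell)$. Now take degrees.

(3) The isomorphism $u$ is a unit of $L[\tau]$, so $u\in L^\times$. Passing from
$\phi_t$ to $u\phi_tu^{-1}$ adds $(1-q^j)\ord_v(u)$ to $w_{j,v}$ for
$0\leq j\leq r$. By \eqref{Eq:DE}, this subtracts $\dv(u)$ from $D_E$. Passing
from the $P_i$ to the $uP_i$ also subtracts $\dv(u)$ from
$-\dv(P_1,\dots,P_\ell)$. Hence $u(D)=D-\dv(u)$, which has the same degree
as~$D$.
\end{proof}

\section{Applications and examples}

\subsection{A criterion for linear independence}
Horner's rule also gives the remaining theorem in the introduction of
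\cite{Che23}. The comparison of pole orders below comes from the proof given
there, which Chen credits to Papanikolas. Let $S\subset M_L$ be a finite set
containing the poles of $\theta$, and let $\mathcal{O}_S$ be the ring of
elements of $L$ with no pole outside $S$.

\begin{theorem}[{\cite[Thm.~1.3.1]{Che23}}]
Assume that $\kappa_1,\dots,\kappa_{r-1}\in\mathcal{O}_S$ and that $\kappa_r$ is
a non-zero constant of $L$. Let $U$ be the $\Fq$-space of all $x\in L$ with
$\ord_v(x)>0$ for $v\in S$ and $\ord_v(x)\geq1-q^r$ for $v\notin S$. If
$P_1,\dots,P_\ell\in U$ are linearly independent over $\Fq$, then $G=0$.
Consequently $E(L)$ has rank $\aleph_0$.
\end{theorem}

\begin{proof}
Suppose that $\ba\in G$ is non-zero, of degree $n$. We show by induction that
$x_j\in\mathcal{O}_S$, starting from $x_0=0$. If $x_j\in\mathcal{O}_S$ and
$v\notin S$, then \eqref{Eq:Horner} gives $\ord_v(\phi_t(x_{j+1}))\geq1-q^r$. A
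pole of $x_{j+1}$ at $v$ would instead give
$\ord_v(\phi_t(x_{j+1}))=q^r\ord_v(x_{j+1})\leq-q^r$. So
$x_{j+1}\in\mathcal{O}_S$.

It follows that $x_n=\ev(\lc(\ba))$ lies in $\mathcal{O}_S\cap U$. Thus it has no
pole and vanishes on $S$, so it is zero. This contradicts the independence of
the $P_i$ over $\Fq$.

Finally, $U$ contains
$\cL\big((q^r-1)\sum_{v\in T}v-\sum_{v\in S}v\big)$ for every finite set
$T\subset M_L\setminus S$. So $U$ has infinite dimension by the Riemann--Roch
theorem. As $L$ is countable, the rank of $E(L)$ is $\aleph_0$.
\end{proof}

\subsection{Sharpness of the degree bound}
The bound in Theorem~\ref{Thm:Main}(1) can be far from the truth for a
particular module, as \cite[Rem.~3.2.9]{Che23} shows for the Carlitz module. As
a bound in terms of $d$ valid for all Drinfeld modules, it cannot be lowered.

\begin{example}\label{Ex:Sharp}
Let $L=k$, $\ell=1$ and $n\geq2$. We construct $E$ and $P_1$ with $d=n$ and
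$G=t^n\Fq[t]$. Let $V:=\cL((n-1)\cdot\infty)$, the space of polynomials in
$\theta$ of degree less than $n$. There is an element
$\psi=\theta+b_1\tau+\cdots+b_n\tau^n\in k[\tau]$ with
\[
  \psi(1)=0,\qquad\psi(\theta^i)=\theta^{i-1}\quad(1\leq i<n),
\]
since these conditions on the $b_j$ form a Vandermonde system with distinct
nodes $\theta^q,\dots,\theta^{q^n}$. Let $f\in\Fq[\theta]$ be a common
denominator of the $b_j$. As $V$ is a finite $\Fq$-subspace of $k$, the
polynomial $\prod_{y\in V}(X-y)$ has the form $\sum_{j=0}^n\rho_jX^{q^j}$
\cite[\S1.2]{Gos96}. Expanding the product shows that $\rho_n=1$,
$\rho_j\in\Fq[\theta]$ and $\deg_\theta(\rho_j)\leq(n-1)(q^n-q^j)$. For $N>n$,
define $E$ of rank $r=N+n$ by
\[
  \phi_t:=\psi+f^{-1}\tau^N(\rho_0+\rho_1\tau+\cdots+\rho_n\tau^n),
\]
and take $P_1:=\theta^{n-1}$. Since $\phi_t=\psi$ on $V$, we have $G=t^n\Fq[t]$.

At a finite place $v$ we have $\mathcal{S}_{E,v}\leq0$, because
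$\kappa_r=f^{-1}$ and every $f\kappa_j$ lies in $\Fq[\theta]$. At $\infty$, the
quotients in \eqref{Eq:DE} with $j\geq N$ are at most $n-1$, by the degree
estimate above. Those with $n<j<N$ equal $-\infty$, and those with $j\leq n$
have numerators independent of $N$. So for large $N$ we have
$\mathcal{S}_{E,\infty}\leq n-1$. Then $D\leq(n-1)\cdot\infty$, whence $d\leq n$.
Theorem~\ref{Thm:Main}(1) gives $n\leq d$, so $d=n$.
\end{example}

\end{document}
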